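\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ext}{ext}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\fd}{\mathcal F}
\newcommand{\dg}{\overline D^g}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[Ford fundamental regions in rank one]{A short proof of the existence of Ford fundamental regions in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ford fundamental domains, isometric spheres, rank one symmetric spaces, Cygan metric}
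\subjclass[2020]{53C35, 22E40, 52C22}

\begin{abstract}
We give a short proof of Pohl's existence theorem for isometric (Ford) fundamental regions in rank one symmetric spaces of noncompact type. The hypotheses are unchanged, and the classification of these spaces is not used. The only calculation is the effect of one geodesic inversion on the height function.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian symmetric space $D$ of noncompact type and rank one, its full isometry group $G$, and a subgroup $\Gamma$ of $G$. A \emph{fundamental region} for $\Gamma$ is an open set $Y\subseteq D$ such that $gY\cap Y=\emptyset$ for all $g\in\Gamma\setminus\{\id\}$ and $\Gamma\overline Y=D$. A connected fundamental region is a \emph{fundamental domain}.

Fix a boundary point $\infty$ of $D$ and a fundamental region $\fd_\infty$ for its stabilizer $\Gamma_\infty$. Each $g\in G$ that moves $\infty$ has an isometric sphere $I(g)$, which is a sphere for the Cygan metric. Pohl \cite[Theorem~3.18]{Pohl} proved, without assuming discreteness, that under three conditions on $\Gamma$ and $\fd_\infty$ the set
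\[
\fd=\fd_\infty\cap\bigcap_{g\in\Gamma\setminus\Gamma_\infty}\Ext I(g)
\]
is a fundamental region for $\Gamma$. This article gives a shorter proof of that result, which is Theorem~\ref{main} below. As an application, Proposition~\ref{special} extends Pohl's result on groups for which $\infty$ is an ordinary point to the full isometry group of every rank one space.

The proof rests on the description
\[
\Ext I(g)=\{z\in D\mid \height(gz)<\height(z)\}
\]
of the exterior of $I(g)$ by the height function. We obtain it without calculating $gz$. In the Bruhat decomposition of $g$, every factor except the geodesic inversion multiplies heights by a constant, and the inversion takes one line. Both the disjointness of the translates of $\fd$ and the covering property then become comparisons of heights. No mapping or equivariance properties of isometric spheres have to be proved.

The construction goes back to Ford \cite{Ford}. It is treated for real hyperbolic spaces by Nicholls \cite{Nicholls} and Apanasov \cite{Apanasov}, and for complex hyperbolic spaces by Goldman \cite{Goldman} and Kamiya \cite{Kamiya}. The only earlier proof for all rank one spaces that we know is Pohl's, in \cite{Pohl} and \cite{Pohl_diss}, and we use her definitions. The height identity in Lemma~\ref{height}(ii) is also hers, although our proof of it is different. Choosing a highest point in an orbit is a classical device, which she uses as well. Section~\ref{sec_literature} compares the arguments in more detail.

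Closures are taken in $D$ unless stated otherwise. An intersection over an empty family of subsets of $D$ is $D$, and $\langle S\rangle$ is the group generated by $S\subseteq G$. Statements in \cite{Pohl} are numbered as in the arXiv version. None of them is used in our proofs.

\section{The classification-free model}\label{sec_model}

This section recalls the facts from Cowling, Dooley, Kor\'anyi and Ricci \cite{CDKR1,CDKR2} that are needed to define isometric spheres.

\subsection{$H$-type algebras and the space $D$}

Let $\mf n=\mf z\oplus\mf v$ be a nonzero Lie algebra with an inner product, where the sum is orthogonal, $[\mf n,\mf z]=0$ and $[\mf n,\mf n]\subseteq\mf z$. Either summand may vanish. For $Z\in\mf z$ define $J_Z\colon\mf v\to\mf v$ by $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$. We assume that $\mf n$ is of \emph{$H$-type}, that is, $|J_ZX|=|Z||X|$. We also assume the \emph{$J^2$-condition}: $J_{Z_1}J_{Z_2}X\in J_{\mf z}X$ whenever $Z_1\perp Z_2$. The set
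\[
D=\{(u,Z,X)\in\R\times\mf z\times\mf v\mid u>\tfrac14|X|^2\}
\]
then carries a Riemannian metric that makes it a rank one symmetric space of noncompact type. Up to scaling, all such spaces are obtained in this way. The base point is $o=(1,0,0)$, and the geodesic inversion at $o$ is
\begin{equation}\label{sigma}
\sigma(u,Z,X)=\frac{1}{u^2+|Z|^2}\big(u,\,-Z,\,-uX+J_ZX\big).
\end{equation}

\subsection{The isometry group}

The Iwasawa subgroups $A=\{a_t\mid t>0\}$ and $N=\{n_{(Z,X)}=\exp(Z+X)\}$ of $G$ satisfy
\begin{equation}\label{action}
a_t(u,Z,X)=(tu,tZ,t^{1/2}X),\qquad n_{(Z,X)}a_h\,o=\big(h+\tfrac14|X|^2,Z,X\big).
\end{equation}
Let $M$ be the group of isometries that fix $o$ and commute with $A$. Each $m\in M$ normalizes $N$, because $\Ad(m)$ preserves the root spaces. It also commutes with $\sigma$, because $m\sigma m^{-1}$ is again the geodesic inversion at $o$.

Let $\dg$ be the closure of $D$ in the one-point compactification $(\R\times\mf z\times\mf v)\cup\{\infty\}$. The action of $G$ extends continuously to $\dg$, and $\sigma$ interchanges $0$ and $\infty$. The Bruhat decomposition reads
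\[
G_\infty=MAN,\qquad G\setminus G_\infty=N\sigma MAN,
\]
see \cite[Corollary~6.2 and Theorem~6.4]{CDKR2}.

\section{Isometric fundamental regions}\label{sec_regions}

\subsection{Heights and isometric spheres}

For $z=(u,Z,X)\in\dg\setminus\{\infty\}$ put
\[
\height(z)=u-\tfrac14|X|^2,\qquad \|z\|=(u^2+|Z|^2)^{1/2},\qquad z+s=(u+s,Z,X).
\]
The number $h=\height(z)$ is the \emph{height} of $z$. With $n=n_{(Z,X)}$, the pair $(h,n)$ gives the \emph{H-coordinates} of $z$. By \eqref{action} we have $z=na_ho$ if $h>0$, and by continuity $z=n0$ if $h=0$. Hence $N$ acts by left multiplication on the second H-coordinate.

The \emph{Cygan distance} between points with H-coordinates $(h,n)$ and $(h',n')$ is
\begin{equation}\label{cygan}
\varrho(z,z')=\Big(\big(|h-h'|+\tfrac14|Y|^2\big)^2+|W|^2\Big)^{1/4},
\quad\text{where } n'^{-1}n=n_{(W,Y)}.
\end{equation}
We will not need the triangle inequality for $\varrho$.

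\begin{definition}
For $g=n_1\sigma ma_tn_2\in G\setminus G_\infty$, with $n_1,n_2\in N$ and $m\in M$, put $R(g)=t^{-1/4}$. The \emph{isometric sphere} $I(g)$, its \emph{exterior} $\Ext I(g)$ and its \emph{interior} $\Int I(g)$ consist of the points $z\in D$ for which $\varrho(z,g^{-1}\infty)$ is, respectively, equal to, greater than and less than $R(g)$.
\end{definition}

\begin{lemma}\label{height}
Let $z\in D$.
\begin{enumerate}[{\rm(i)}]
\item If $k=ma_tn\in G_\infty$, then $\height(kz)=t\height(z)$.
\item If $g\in G\setminus G_\infty$, then
$\height(gz)=R(g)^4\,\varrho(z,g^{-1}\infty)^{-4}\height(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{action}, $N$ preserves heights and $a_t$ multiplies them by $t$. The group $M$ preserves them too, since $m\,na_ho=(mnm^{-1})a_ho$. This proves (i).

For $z=(u,Z,X)$, the vectors $uX$ and $J_ZX$ are orthogonal. So $|-uX+J_ZX|=\|z\|\,|X|$, and \eqref{sigma} gives
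\[
\height(\sigma z)=\frac{u}{\|z\|^2}-\frac{\|z\|^2|X|^2}{4\|z\|^4}=\frac{\height(z)}{\|z\|^2}.
\]
Now write $g=n_1\sigma ma_tn_2=n_1m\,\sigma\,a_tn_2$. By (i),
\[
\height(gz)=\height(\sigma a_tn_2z)=\frac{\height(a_tn_2z)}{\|a_tn_2z\|^2}=\frac{\height(z)}{t\,\|n_2z\|^2}.
\]
Finally $g^{-1}\infty=n_2^{-1}0$, so \eqref{cygan} gives $\varrho(z,g^{-1}\infty)^4=\varrho(n_2z,0)^4=\|n_2z\|^2$.
\end{proof}

In particular, $R(g)$ does not depend on the chosen factorization of $g$.

\begin{lemma}\label{exterior}
For $g\in G\setminus G_\infty$ we have
\begin{align*}
\Ext I(g)&=\{z\in D\mid\height(gz)<\height(z)\},\\
\overline{\Ext I(g)}&=\{z\in D\mid\height(gz)\le\height(z)\}.
\end{align*}
If $z\in\overline{\Ext I(g)}$ and $s>0$, then $z+s\in\Ext I(g)$.
\end{lemma}

\begin{proof}
The first equality is immediate from Lemma~\ref{height}(ii), and the inclusion ``$\subseteq$'' in the second follows by continuity. Suppose that $\height(gz)\le\height(z)$, that is, $\varrho(z,g^{-1}\infty)\ge R(g)$. Since $g^{-1}\infty$ has height zero, \eqref{cygan} shows that $\varrho(z+s,g^{-1}\infty)$ is strictly increasing in $s$. Thus $z+s\in\Ext I(g)$ for all $s>0$, and $z\in\overline{\Ext I(g)}$.
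\end{proof}

\subsection{The existence theorem}

For a subgroup $\Gamma$ of $G$ write
\[
\Gamma^*=\Gamma\setminus\Gamma_\infty,\qquad E=\bigcap_{g\in\Gamma^*}\Ext I(g).
\]
Following \cite{Pohl}, we say that $\Gamma$ is of \emph{type (O)} if $E$ is the complement in $D$ of the closure of $\bigcup_{g\in\Gamma^*}\Int I(g)$. We say that $\Gamma^*$ is of \emph{type (F)} if the height attains a maximum on each orbit of $\langle\Gamma^*\rangle$ in $D$.

\begin{theorem}[Pohl]\label{main}
Assume that the subgroup $\Gamma$ of $G$ is of type (O) and that $\Gamma^*$ is of type (F). If $\fd_\infty$ is a fundamental region for $\Gamma_\infty$ with
\begin{equation}\label{closure}
\overline{\fd_\infty}\cap\bigcap_{g\in\Gamma^*}\overline{\Ext I(g)}=\overline{\fd_\infty\cap E},
\end{equation}
then $\fd=\fd_\infty\cap E$ is a fundamental region for $\Gamma$.
\end{theorem}

\begin{proof}
By type (O) the set $E$ is open, and hence so is $\fd$.

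Let $g\in\Gamma$ and suppose that $z$ and $gz$ both lie in $\fd$. If $g\in\Gamma^*$, then Lemma~\ref{exterior}, applied to $g$ and to $g^{-1}$, gives $\height(z)>\height(gz)>\height(z)$, which is absurd. So $g\in\Gamma_\infty$, and then $g=\id$ because $\fd\subseteq\fd_\infty$.

Now let $z\in D$ be arbitrary. Choose a highest point $w$ of $\langle\Gamma^*\rangle z$, and choose $k\in\Gamma_\infty$ with $kw\in\overline{\fd_\infty}$. For each $g\in\Gamma^*$ we have $k^{-1}gk\in\Gamma^*$, so $\height(k^{-1}gkw)\le\height(w)$. Since $k$ multiplies all heights by the same positive number, this gives $\height(gkw)\le\height(kw)$. By Lemma~\ref{exterior}, $kw\in\overline{\Ext I(g)}$ for each $g\in\Gamma^*$. Hence $kw\in\overline\fd$ by \eqref{closure}, and $z\in\Gamma\overline\fd$.
\end{proof}

\section{Special cases and earlier work}

\subsection{Two instances of Theorem~\ref{main}}

Condition \eqref{closure} is automatic when $\fd_\infty$ is vertical in the following weak sense. The case $\Gamma_\infty=\{\id\}$ is \cite[Corollary~3.20]{Pohl}.

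\begin{corollary}\label{vertical}
Let $\Gamma$ be of type (O) and $\Gamma^*$ of type (F). Let $\fd_\infty$ be a fundamental region for $\Gamma_\infty$ with $\overline{\fd_\infty}+s\subseteq\overline{\fd_\infty}$ for all $s>0$. Then $\fd_\infty\cap E$ is a fundamental region for $\Gamma$. In particular, $E$ is one if $\Gamma_\infty=\{\id\}$.
\end{corollary}

\begin{proof}
The inclusion ``$\supseteq$'' in \eqref{closure} always holds. Let $z$ belong to the left-hand side. For $s>0$, Lemma~\ref{exterior} gives $z+s\in\overline{\fd_\infty}\cap E$. This set is contained in $\overline{\fd_\infty\cap E}$ because $E$ is open. Letting $s\to0$ proves \eqref{closure}. For the last claim take $\fd_\infty=D$.
\end{proof}

A subgroup $\Gamma$ is \emph{properly discontinuous} if, for each compact $Q\subseteq D$, only finitely many $g\in\Gamma$ satisfy $gQ\cap Q\ne\emptyset$. The point $\infty$ is \emph{ordinary} for $\Gamma$ if $\Gamma o$ does not accumulate at $\infty$.

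The next statement is proved in \cite[Proposition~4.38]{Pohl} for isometries induced by matrices over the real, complex or quaternionic numbers. The proof below also covers antiholomorphic isometries and the Cayley hyperbolic plane.

\begin{proposition}\label{special}
Let $\Gamma\subseteq G$ be properly discontinuous, with $\infty$ ordinary and $\Gamma_\infty=\{\id\}$. Then $\Gamma$ is of type (O), $\Gamma^*$ is of type (F), and $E$ is a fundamental domain for $\Gamma$.
\end{proposition}

\begin{proof}
The orbit $\Gamma o$ is bounded in $\R\times\mf z\times\mf v$. For each $c>0$, its points of height at least $c$ therefore lie in a compact subset of $D$. So $\height(go)\ge c$ for only finitely many $g\in\Gamma$.

The transitive group $NA$ changes $\log\height$ only by additive constants, so the gradient of $\log\height$ has constant length $L$. Hence $\height(gz)\le e^{Ld(z,o)}\height(go)$, where $d$ is the Riemannian distance. It follows that for each compact $Q\subseteq D$ the set
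\[
T(Q)=\{g\in\Gamma\mid \height(gz)\ge\height(z)\text{ for some }z\in Q\}
\]
is finite. By Lemma~\ref{exterior}, $Q\subseteq\Ext I(g)$ for all $g\in\Gamma^*\setminus T(Q)$.

Taking a point for $Q$ gives type (F). Taking compact neighborhoods shows that $E$ is locally a finite intersection of open sets, hence open. Thus $E$ misses the closure of $V=\bigcup_{g\in\Gamma^*}\Int I(g)$. If $z\notin E$, then $\varrho(z,g^{-1}\infty)\le R(g)$ for some $g\in\Gamma^*$. By \eqref{cygan} we get $z-s\in\Int I(g)$ for $0<s<\height(z)$, so $z\in\overline V$. This gives type (O), and $E$ is a fundamental region by Corollary~\ref{vertical}.

Finally, join two points $z,w\in E$ by a path $Q$ in $D$, and choose $s>0$ with $s\ge R(g)^2$ for all $g\in T(Q)\cap\Gamma^*$. For these $g$ we have $Q+s\subseteq\Ext I(g)$, because $\varrho(y,g^{-1}\infty)^2\ge\height(y)$ for $y\in D$. For all other $g\in\Gamma^*$ the same inclusion follows from Lemma~\ref{exterior}. So $Q+s\subseteq E$. By that lemma the segments $z+[0,s]$ and $w+[0,s]$ also lie in $E$, and hence $E$ is connected.
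\end{proof}

\subsection{Comparison with the literature}\label{sec_literature}

The proof of Theorem~\ref{main} in \cite{Pohl} first determines $M$ explicitly, using a second model of $D$ and the Cayley transform (Proposition~2.15). It then writes out $gz$ for a general $g$ in terms of a hermitian map on $\mf v$. Four further results prepare the final argument:
\begin{enumerate}[(a)]
\item a description of the closure of $E$ (Proposition~3.12);
\item the relation $g\Ext I(g)=\Int I(g^{-1})$ (Lemma~3.13);
\item the equivariance of isometric spheres under $G_\infty$, checked separately for $A$, $N$ and $M$ (Proposition~3.15);
\item the height identity (Lemma~3.17), which is derived from the formula for $gz$ and used for the covering property.
\end{enumerate}
Our proof keeps only (d). It needs neither the explicit form of $M$, nor the second model, nor the hermitian map, nor the formula for $gz$. Statements (a), (b) and (c) are not needed either, and (b) and (c) can be read off from Lemma~\ref{height}.

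The view of a Ford region as a Dirichlet region centered at a boundary point is well established for discrete groups of real and complex hyperbolic isometries, see \cite{Nicholls,Goldman,Kamiya}. It also underlies the constructions with horoballs in \cite{LP,PP}. For such groups, condition (F) expresses that $\infty$ is a universal Dirichlet point in the sense of \cite{DPS}. The proof of Theorem~\ref{main} follows this familiar idea, and choosing a highest point is the textbook argument for the modular group \cite[Chapter~VII]{Serre}. What is added here is the direct passage, in Lemma~\ref{height}, from the Cygan definition to heights. It applies to all rank one spaces and all their isometries at once, and it reduces the general theorem to the classical argument.

\begin{thebibliography}{99}

\bibitem{Apanasov} B.~Apanasov, \emph{Conformal geometry of discrete groups and manifolds}, de Gruyter, Berlin, 2000.

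\bibitem{CDKR1} M.~Cowling, A.~Dooley, A.~Kor\'anyi and F.~Ricci, \emph{$H$-type groups and Iwasawa decompositions}, Adv. Math. \textbf{87} (1991), 1--41.

\bibitem{CDKR2} M.~Cowling, A.~Dooley, A.~Kor\'anyi and F.~Ricci, \emph{An approach to symmetric spaces of rank one via groups of Heisenberg type}, J. Geom. Anal. \textbf{8} (1998), 199--237.

\bibitem{DPS} F.~Dal'Bo, M.~Peign\'e and A.~Sambusetti, \emph{On the horoboundary and the geometry of rays of negatively curved manifolds}, arXiv:1010.6028.

\bibitem{Ford} L.~R.~Ford, \emph{Automorphic functions}, McGraw-Hill, New York, 1929.

\bibitem{Goldman} W.~M.~Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{Kamiya} S.~Kamiya, \emph{Generalized isometric spheres of elements of $\mathrm{PU}(1,n;\mathbb C)$}, RIMS K\^oky\^uroku \textbf{1104}.

\bibitem{LP} M.~Lackenby and J.~S.~Purcell, \emph{Geodesics and compression bodies}, arXiv:1302.3652.

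\bibitem{Nicholls} P.~J.~Nicholls, \emph{Ford and Dirichlet regions for discrete groups of hyperbolic motions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 355--365.

\bibitem{PP} J.~Parkkonen and F.~Paulin, \emph{Integral binary Hamiltonian forms and their waterworlds}, Conform. Geom. Dyn. \textbf{25} (2021), 126--169.

\bibitem{Pohl} A.~D.~Pohl, \emph{Ford fundamental domains in symmetric spaces of rank one}, Geom. Dedicata \textbf{147} (2010), 219--276; arXiv:0908.4203.

\bibitem{Pohl_diss} A.~D.~Pohl, \emph{Symbolic dynamics for the geodesic flow on locally symmetric good orbifolds of rank one}, dissertation, Universit\"at Paderborn, 2009.

\bibitem{Serre} J.-P.~Serre, \emph{A course in arithmetic}, Springer, New York, 1973.

\end{thebibliography}

\end{document}
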